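\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{claim}{Claim}
\newcommand{\T}{^{\mathsf T}}

\begin{document}

\title{The minimum spectral gap of\\ connected graphs and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{spectral gap} of a graph is the difference between its two largest adjacency eigenvalues. Stani\'c conjectured that, among connected graphs on $n$ vertices, it is smallest for a double kite. Jovovi\'c, Koledin, and Stani\'c conjectured that, among trees, it is smallest for a balanced double comet. The first conjecture was known for $n\le10$ and for sufficiently large $n$, and the second for $n\le20$ and for $n\ge200$. We prove them for all $n\ge11$ and all $n\ge21$, respectively, so both hold for every order. We cut the graph into two halves according to the signs of a second eigenvector. A Schur complement then bounds the gap from below by a product of two factors, one from each half. This bound is accurate enough to determine both halves already at the smallest orders, and the remaining numerical inequalities can be verified by hand.
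\end{abstract}

\section{Introduction}

Let $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$ be the eigenvalues of the adjacency matrix $A(G)$ of a graph $G$. The \emph{spectral gap} of $G$ is $g(G)=\lambda_1(G)-\lambda_2(G)$. It is positive when $G$ is connected, and we ask how small it can be for a given order. For regular graphs it coincides with the algebraic connectivity; see Guiduli~\cite{Guiduli} for cubic graphs and \cite{AG,Zhu} for the recent solution of the Aldous--Fill conjecture. Without regularity, the gap can be superexponentially small.

For $n\ge2k$, the \emph{double kite} $DK_{n,k}$ is the $n$-vertex graph formed by two disjoint copies of $K_k$ and a path of length $n-2k+1$ from a vertex of one copy to a vertex of the other. The \emph{balanced double comet} $DC_{n,k}$ is formed in the same way from two copies of the star $K_{1,k-1}$, with the path joining their centers (Figure~\ref{fig:DK}).

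\begin{figure}[h]
\centering
\begin{tabular}{c@{\hspace{1.5cm}}c}
\begin{tikzpicture}[scale=0.7]
 \draw (-2,0)--(2,0);
 \foreach \x in {-2,...,2} \fill (\x,0) circle (3pt);
 \foreach \s in {-1,1}{
  \draw (2*\s,0)--(2.8*\s,0.8)--(3.6*\s,0)--(2.8*\s,-0.8)--cycle;
  \draw (2*\s,0)--(3.6*\s,0) (2.8*\s,0.8)--(2.8*\s,-0.8);
  \fill (2.8*\s,0.8) circle (3pt) (2.8*\s,-0.8) circle (3pt) (3.6*\s,0) circle (3pt);}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.7]
 \draw (-2,0)--(2,0);
 \foreach \x in {-2,...,2} \fill (\x,0) circle (3pt);
 \foreach \s in {-1,1}{\foreach \y in {-0.8,0,0.8}{
  \draw (2*\s,0)--(3*\s,\y); \fill (3*\s,\y) circle (3pt);}}
\end{tikzpicture}\\[4pt]
$DK_{11,4}$ & $DC_{11,4}$
\end{tabular}
\caption{A double kite and a balanced double comet.}
\label{fig:DK}
\end{figure}

In 2013, Stani\'c~\cite{Stanic} conjectured that the connected $n$-vertex graphs with minimum spectral gap are double kites, and he confirmed this by computer for $n\le10$. Jovovi\'c, Koledin, and Stani\'c~\cite{JKS} conjectured that the minimum over $n$-vertex trees is attained by a balanced double comet, and they confirmed this by computer for $n\le20$. Recently, Liu, Tait, and Wang~\cite{LTW} proved the first conjecture for sufficiently large $n$, and Cai, Chen, and Zhang~\cite{CCZ} proved the second for $n\ge200$. We settle all the remaining orders.

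\begin{thm}\label{thm:graphs}
Let $n\ge11$. Every connected $n$-vertex graph with minimum spectral gap is a double kite $DK_{n,k}$ with $k\ge4$.
\end{thm}

\begin{thm}\label{thm:trees}
Let $n\ge21$. Every tree with minimum spectral gap among $n$-vertex trees is a balanced double comet $DC_{n,k}$ with $k\ge5$.
\end{thm}

Together with the computations in \cite{Stanic,JKS}, these theorems establish both conjectures for every $n$. Their proofs use neither those computations nor the results of \cite{LTW,CCZ}.

Our main tool is adapted from the swap lemma of O~\cite{O} for maximal outerplanar graphs. There a graph is compared with the graph in which one of two pieces is attached in reverse, and a Schur complement shows that the difference of the characteristic polynomials is a product with one factor from each piece. We keep the graph fixed and reverse the \emph{sign} of a vector on one of two halves. After a Schur complement, the change in the quadratic form is bounded below by such a product, and this gives a lower bound on $g(G)$ for every connected graph (Lemma~\ref{lem:product}). The two halves can then be studied separately.

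Section~\ref{sec:tools} contains this inequality, an upper bound on the gaps of the conjectured minimizers (Lemma~\ref{lem:bench}), and estimates for the factor of a single half (Lemmas~\ref{lem:half} and~\ref{lem:treehalf}). Several ingredients are older. Cutting a graph by the signs of an eigenvector goes back to Fiedler~\cite{Fiedler}; for trees it leads to the spectral center of~\cite{KMPZ}, which appears together with Schur complements in~\cite{CCZ}. Following an eigenvector along a shortest path to its largest entry is the method of Cioab\u{a} and Gregory~\cite{CG} and of Tait and Tobin~\cite{TT} for the principal ratio.

In Section~\ref{sec:main} we take a minimizer and write its spectral radius as $t+1/t$. On suitable intervals our upper bound for $1/g$ is a convex function of $\log t$, so only the endpoints have to be examined. This forces both halves to be kites, or both to be brooms, with the same parameter $k$. The values at the endpoints are estimated in the Appendix.

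\section{Definitions and Tools}\label{sec:tools}

Standard facts on graph spectra can be found in~\cite{BH}. We write $\rho(H)=\lambda_1(H)$, and for $t>1$ we put
$$\Lambda(t)=t+\frac1t,\qquad \delta(t)=\frac1{t^2-1}.$$
The function $\Lambda$ is increasing, $\delta$ is decreasing, and $1+\delta(t)=t^2\delta(t)=(1-t^{-2})^{-1}$. We write $\delta$ for $\delta(t)$ when $t$ is clear.

A \emph{$k$-kite} is a rooted graph obtained from $K_k$ by attaching a pendant path, possibly of length $0$, at one vertex; the root is the far end of the path. A \emph{$k$-broom} is obtained in the same way from $K_{1,k-1}$, with the path attached at the center.

\begin{lemma}\label{lem:pendant}
Let $k\ge4$.
\begin{itemize}
\item[\rm (i)] A $k$-kite has spectral radius at most $\Lambda(\tau_k)$, where $\tau_k$ is the positive root of $x^2=(k-2)(x+1)$; equivalently, $\tau_k=k-1-1/(\tau_k+1)$.
\item[\rm (ii)] A graph obtained by attaching a pendant path to a non-complete graph on $k$ vertices has spectral radius less than $k-1-1/k$.
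\item[\rm (iii)] A $k$-broom has spectral radius at most $\Lambda(\sqrt{k-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the spectral radius is $\rho=\Lambda(\tau)$ with $\tau>1$, and in (ii) that exactly one edge $vv'$ of $K_k$ is missing. Let $x$ be the Perron vector and $b$ the vertex where the path is attached. Let $z$ be the entry of $x$ at the neighbor of $b$ on the path, with $z=0$ if there is none. Since $1/(\rho-1/\tau)=1/\tau$, induction from the far end of the path gives $z\le x_b/\tau$. In (iii) it follows that $\rho\le1/\tau+(k-1)/\rho$, that is, $\tau^2\le k-2$.

In (i) and (ii), scale $x$ so that its entries on the $k$ given vertices have sum $1$. Then $(\rho+1)x_b\le1+z$, so $z\le1/(\tau^2+\tau)$. In (i), adding the eigenvalue equations at the $k$ vertices gives $\rho=k-1+z$. Hence $\tau+1/(\tau+1)\le k-1$, and $\tau\le\tau_k$.

In (ii), the same sum gives $\rho=k-1-x_v-x_{v'}+z$, and the equations at $v$ and $v'$ give $(\rho+2)(x_v+x_{v'})\ge2$. We may assume that $\tau\ge2$, and then $\tau^2+\tau\ge\frac43(\rho+2)$. Thus $\rho\le k-1-\frac5{4(\rho+2)}$. In particular $\rho<k-1$, and so $\rho<k-1-\frac5{4(k+1)}\le k-1-\frac1k$.
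\end{proof}

The eigenvalues of double kites and double comets are studied in \cite{Stanic,JKS,LTW}. We need an estimate with an explicit error term. Put
\begin{align*}
Q_k&=\tfrac12L_k\tau_k^{\,n-2k},& L_k&=(1+\delta(\tau_k))^2\,\frac{\tau_k^2(\tau_k+2)}{\tau_k^2+\tau_k+1}&&(k\ge4),\\
Q'_k&=\tfrac12L'_k(k-2)^{(n-2k)/2},& L'_k&=\frac{2(k-2)^3}{(k-3)^2(k-1)}&&(k\ge5),
\end{align*}
and let $Q=\max_{k\ge4}Q_k$ and $Q'=\max_{k\ge5}Q'_k$. These numbers depend on $n$. We have $\tau_4=1+\sqrt3$, $L_4>4.2$, and $L'_6=128/45$. Hence
\begin{equation}\label{eq:Q}
Q>42\cdot2.7^{\,n-11}\quad(n\ge11),\qquad Q'>728\cdot2^{\,n-21}\quad(n\ge21).
\end{equation}

\begin{lemma}\label{lem:bench}
If $n\ge11$, then $1/g(DK_{n,k})\ge\frac{2n}{2n+1}Q$ for some $k$. If $n\ge21$, then $1/g(DC_{n,k})\ge\frac{2n}{2n+1}Q'$ for some $k$.
\end{lemma}

\begin{proof}
Choose $k$ attaining the maximum, and call the maximum $Q^*$. Since $Q_j,Q'_j<2$ for $2j>n$, the number $d=n-2k+1$ is positive. For the double kite let $c=k-2$, $\tau=\tau_k$, and $\alpha=\tau/(\tau+1)$. For the double comet let $c=0$ and $\tau=\alpha=\sqrt{k-2}$. In both cases
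$$P(t):=t^2-ct-(k-2)=(t-\tau)(t+\alpha),\qquad Q^*=\frac{\tau^d(\tau+\alpha)}{2(1-\tau^{-2})^2(\alpha\tau+1)}.$$

Let $w_0\cdots w_d$ be the joining path, and let $t>\max\{1,c\}$. Give $w_j$ the value $x_j=t^{-j}\pm t^{j-d}$, and give the other neighbors of $w_0$ and of $w_d$ the values $x_0/(\Lambda(t)-c)$ and $x_d/(\Lambda(t)-c)$, respectively. This vector is an eigenvector for $\Lambda(t)$ exactly when $P(t)\pm t^{-d}P(1/t)=0$, that is, when
$$t-\tau=\pm E(t),\qquad E(t)=\frac{(\tau t-1)(\alpha t+1)}{t^{d+2}(t+\alpha)}.$$
Let $e=E(\tau)$. Then $2e(1-\tau^{-2})=1/Q^*$, and \eqref{eq:Q} gives $\tau/e=2Q^*(\tau-1/\tau)\ge n^2$.

The function $E$ is decreasing for $t\ge\tau$, so the equation with the plus sign has a root in $(\tau,\tau+e]$. Its eigenvector is positive, and hence $\lambda_1\le\Lambda(\tau+e)$.

Now let $t_0=\tau-(1+1/n)e$, which exceeds $\max\{1,c\}$. As $d+2\le n-5$, Bernoulli's inequality gives
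$$(t_0/\tau)^{d+2}\ge1-\frac{(n-5)(n+1)}{n^3}\ge\frac n{n+1}.$$
Since $t^{d+2}E(t)$ is increasing, $E(t_0)\le(1+1/n)e=\tau-t_0$. So the equation with the minus sign has a root in $[t_0,\tau)$, and $\lambda_2\ge\Lambda(t_0)$. Finally $(\tau+e)t_0<\tau^2$, and therefore
$$\lambda_1-\lambda_2\le\Lambda(\tau+e)-\Lambda(t_0)\le\Bigl(2+\frac1n\Bigr)e(1-\tau^{-2})=\frac{2n+1}{2nQ^*}.\qedhere$$
\end{proof}

From now on $G$ is a connected graph on $n\ge2$ vertices, and we abbreviate $A=A(G)$, $\lambda=\lambda_1(G)$, $\mu=\lambda_2(G)$, and $g=\lambda-\mu$. Vectors on subsets of $V(G)$ are extended by zero.

\begin{lemma}\label{lem:split}
The vertex set of $G$ can be partitioned into two connected induced subgraphs $H_1,H_2$ that carry nonnegative unit vectors $p_1,p_2$ with
$$A(H_i)p_i\ge\mu p_i\ \text{ entrywise},\qquad (p_1-p_2)\T(\lambda I-A)(p_1-p_2)\le2g.$$
In particular, $\mu\le\rho(H_i)\le|V(H_i)|-1$.
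\end{lemma}

\begin{proof}
An eigenvector $y$ for $\mu$ takes both signs. Let $X_1$ be a component of the subgraph on which $y>0$, and $X_2$ a component of the subgraph on which $y<0$. Since $G$ is connected, we can add the remaining vertices one at a time to obtain a partition into connected induced subgraphs $H_i\supseteq X_i$. Let $y_i$ be the restriction of $|y|$ to $X_i$, and put $p_i=y_i/\|y_i\|$.

At each vertex of $X_1$ the eigenvalue equation gives $Ay_1-\mu y_1\ge Ay_2\ge0$, and the symmetric statement holds on $X_2$. This proves the first inequality. It also gives $y_i\T(A-\mu I)y_i\ge y_1\T Ay_2$ for $i=1,2$, whence
$$(p_1-p_2)\T(A-\mu I)(p_1-p_2)\ge\Bigl(\frac1{\|y_1\|}-\frac1{\|y_2\|}\Bigr)^2y_1\T Ay_2\ge0.$$
As $\|p_1-p_2\|^2=2$, the second inequality follows.
\end{proof}

Fix such $H_i$ and $p_i$, and let $o_1o_2$ be any edge with $o_i\in V(H_i)$. We root $H_i$ at $o_i$ and call $H_1$ and $H_2$ the \emph{halves} of $G$.

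Let $H$ be a half, with root $o$ and vector $p$, and let $t>1$. A \emph{stem} of $H$ is a set $D\subseteq V(H)$ that is empty or induces a connected subgraph containing $o$. For $w\in D$, let $d_D(w)$ be the distance from $o$ to $w$ in $H[D]$, and let $\sigma_D(w)$ be the sum of $p$ over $N_H(w)\setminus D$. Define
$$\pi(\emptyset)=p(o),\qquad \pi(D)=\sum_{w\in D}t^{-1-d_D(w)}\sigma_D(w)\quad(D\ne\emptyset),\qquad \omega(H)=\max_D\pi(D).$$
A shortest path from $o$ to a vertex $v$, with $v$ removed, is a stem. Hence
\begin{equation}\label{eq:growth}
p(v)\le\omega(H)\,t^{\operatorname{dist}_H(o,v)}\qquad\text{for all }v\in V(H),
\end{equation}
and in particular $\omega(H)>0$.

\begin{lemma}\label{lem:product}
If $\Lambda(t)\ge\lambda$, then $g\ge2(1-t^{-2})\,\omega(H_1)\,\omega(H_2)$.
\end{lemma}

\begin{proof}
Let $D_i$ be a stem of $H_i$ with $\pi(D_i)=\omega(H_i)$; then $D_i\ne V(H_i)$. Put $D=D_1\cup D_2$ and $S=V(G)\setminus D$. Let $B$ be the $D\times S$ submatrix of $A$, and let
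$$R=(\lambda I-A(G[D]))^{-1}=\sum_{j\ge0}\lambda^{-j-1}A(G[D])^j.$$
The Schur complement of the positive semidefinite matrix $\lambda I-A$ onto $S$ is
$$N=\lambda I-A(G[S])-B\T RB.$$
It is positive semidefinite, and $z\T(\lambda I-A)z\ge z_S\T Nz_S$ for every vector $z$, where $z_S$ is the restriction of $z$ to $S$. Let $q_i$ be the restriction of $p_i$ to $S$. We compare $q_1-q_2$ with the vector $q_1+q_2$, in which the sign on the second half is reversed. By Lemma~\ref{lem:split},
\begin{align}
2g&\ge(q_1-q_2)\T N(q_1-q_2)-(q_1+q_2)\T N(q_1+q_2)\nonumber\\
&=4\,q_1\T A(G[S])q_2+4\,(Bq_1)\T R(Bq_2).\label{eq:flip}
\end{align}
All matrices and vectors in the last line are nonnegative.

Suppose that $w,w'\in D$ are the ends of a path with $m$ vertices in $G[D]$. Counting only the walks inside this path, and using $\lambda\le\Lambda(t)$, we see that $R_{ww'}$ is at least the corner entry of $(\Lambda(t)I-A(P_m))^{-1}$. Thus
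$$R_{ww'}\ge\frac{t-t^{-1}}{t^{m+1}-t^{-m-1}}\ge(1-t^{-2})\,t^{-m}.$$

If both stems are nonempty, we apply this to all $w\in D_1$ and $w'\in D_2$, with a path through $o_1o_2$ and $m=d_{D_1}(w)+d_{D_2}(w')+2$. The sum factors, and we get
$$(Bq_1)\T R(Bq_2)\ge(1-t^{-2})\,\pi(D_1)\,\pi(D_2).$$
If only one stem is empty, say $D_1$, then $(Bq_1)(o_2)\ge p_1(o_1)=\pi(D_1)$, and the same bound follows with $w=o_2$ and $m=d_{D_2}(w')+1$. If both are empty, then $q_1\T A(G[S])q_2\ge\pi(D_1)\pi(D_2)$. In each case \eqref{eq:flip} gives the result.
\end{proof}

It is convenient to rescale $\omega$. For a half $H$ with $h$ vertices and an integer $k\ge0$, put
$$\Omega_k=\omega(H)\,t^{h-k},\qquad \nu_k=\nu_k(H)=\Omega_k^{-2}-\delta.$$
Then
\begin{equation}\label{eq:shift}
\nu_{k+1}=t^2\nu_k+1,
\end{equation}
so a bound $\nu_{k+1}\le c+1$ with $c\ge0$ implies $\nu_k\le c/t^2\le c$. Define
$$\Psi_k(t,\nu)=\tfrac12\,t^{\,n-2k}(1+\delta(t))(\nu+\delta(t)).$$
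By Lemma~\ref{lem:product} and the AM--GM inequality, for every $k\ge0$,
\begin{equation}\label{eq:main}
\frac1g\le\Psi_k\Bigl(t,\frac{\nu_k(H_1)+\nu_k(H_2)}2\Bigr)\qquad\text{whenever }\Lambda(t)\ge\lambda.
\end{equation}

The next two lemmas bound $\nu_k(H)$, and they share the following notation. Let $u$ be a vertex at which $p$ is largest, let $w_0w_1\cdots w_r$ be a shortest path in $H$ from $o$ to $u$, and put $s=h-r$. For $s\le k\le h$, let $D_k$ be the stem $\{w_j:0\le j<h-k\}$, and let $C_k=V(H)\setminus D_k$. Thus $C_k$ has $k$ vertices and contains $u$. By \eqref{eq:growth}, the sum of $p^2$ over $D_k$ is at most $\delta\Omega_k^2$. Since $p$ is a unit vector,
\begin{equation}\label{eq:core}
\nu_k\le\Omega_k^{-2}\sum_{v\in C_k}p(v)^2\quad(s\le k\le h),\qquad\text{and also}\qquad p(u)\le\Omega_s.
\end{equation}

\begin{lemma}\label{lem:half}
Let $H$ be a half and $t>1$.
\begin{itemize}
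\item[\rm (i)] We have $\nu_0\le0$, and $\nu_k\le k$ whenever $\mu>k-1$.
\item[\rm (ii)] If $k\ge4$ and $\mu>k-2$, then $\nu_k\le\max\bigl\{k,\ 1+\frac t{\mu-k+2}\bigr\}$.
\item[\rm (iii)] If $k\ge4$, $\mu\ge k-1-1/k$, and $H$ is not a $k$-kite, then
$$\nu_k\le k\cdot\max\Bigl\{\frac1t,\ \frac{1+1/t}{\mu-k+3}\Bigr\}^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:core}, $\nu_s\le s$, and so \eqref{eq:shift} gives $\nu_k\le k/t^2$ for $0\le k<s$. The vertex $u$ has at most one neighbor in $D_s$, so $\mu\le\deg_H(u)\le s$. Hence $\mu>k-1$ implies $k\le s$.

(ii) Here $s\ge k-1$, and by the proof of (i) we may assume that $s=k-1$. Then $r\ge1$, because $h\ge\mu+1>s$. Let $Y$ be the sum of $p^2$ over $C_s$. Multiply $\mu p\le A(H)p$ by $p$ and sum over $C_s$. Since $\rho(H[C_s])\le s-1$, we obtain from \eqref{eq:growth} that
$$(\mu-s+1)Y\le\sum_{j<r}p(w_j)\sigma_{D_s}(w_j)\le\omega(H)\,t^{2r-1}\pi(D_s)\le\frac{\Omega_s^2}t.$$
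Thus $\nu_{k-1}\le1/(t(\mu-k+2))$, and \eqref{eq:shift} gives the bound.

(iii) If $s>k$, then $\nu_k\le k/t^2$. So let $s\in\{k-1,k\}$, and note that $h\ge k$. Put $w=w_{h-k}$. If no vertex of $C_k\setminus\{w\}$ has a neighbor in $D_k$, then $H$ consists of $H[C_k]$ and a pendant path ending at $o$. Since $\rho(H)\ge\mu$, Lemma~\ref{lem:pendant}(ii) shows that $H$ is then a $k$-kite, which is excluded.

Hence some $v\in C_k\setminus\{w\}$ has a neighbor in $D_k$, and therefore
$$p(w)+p(v)\le t^{h-k}\pi(D_k)\le\Omega_k.$$
If $s=k$, then $w=u$, and $\mu p(u)\le(k-2)p(u)+p(v)+p(w_{r-1})$ with $p(w_{r-1})\le\Omega_k/t$. If $s=k-1$, then $u$ has no neighbor in $D_k$, so $u\notin\{v,w\}$ and $\mu p(u)\le(k-3)p(u)+p(v)+p(w)$. In both cases
$$(\mu-k+3)\,p(u)\le(1+1/t)\,\Omega_k,$$
and \eqref{eq:core} completes the proof.
\end{proof}

In a rooted tree, we call a vertex a \emph{leaf} if it has no children. The first assertion below is a form of a known bound for trees with a given number of pendant vertices; compare~\cite{WXH}.

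\begin{lemma}\label{lem:treehalf}
Let the half $H$ be a tree with $\ell$ leaves, and let $\mu>2$ and $\Lambda(t)\ge\lambda$.
\begin{itemize}
\item[\rm (i)] We have $\mu\le\sqrt\ell+1/\sqrt\ell$, and $\nu_{j+1}\le1+j/\mu^2$ for $1\le j\le\ell$.
\item[\rm (ii)] Let $k\ge5$ and $\mu>\Lambda(\sqrt{k-3})$. Then $\nu_k\le3$, and $\nu_k\le2$ if $H$ is a $k$-broom. If $H$ is not a $k$-broom and $\xi:=\mu^2-k+1-1/\mu$ is positive, then
$$\nu_k\le3\max\{t^{-2},\ (t^2\xi)^{-2}\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\ell_v$ be the number of leaves in the subtree rooted at $v$, and put $\gamma_v=\ell_v/\sqrt\ell$. For a vertex $v$ with parent $v'$, we have $2p(v)p(v')\le p(v)^2/\gamma_v+\gamma_vp(v')^2$. Summing over the edges and using $1\le\ell_v\le\ell$ gives
$$\mu\le p\T A(H)p\le\max_v(\gamma_v+1/\gamma_v)\le\sqrt\ell+1/\sqrt\ell.$$
Every leaf $v$ satisfies $p(v)\le p(u)/\mu$ and lies in $C_s\setminus\{u\}$. Hence $s\ge\ell+1$, and \eqref{eq:core} gives
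\begin{equation}\label{eq:leaves}
\nu_s\le s-j+j/\mu^2\qquad(1\le j\le\ell).
\end{equation}
The bound on $\nu_{j+1}$ now follows from \eqref{eq:shift}.

(ii) We have $\mu^2>k-1+1/(k-3)$, and (i) gives $\ell\ge k-2$ and $s\ge k-1$. For a $k$-broom, apply (i) with $j=k-1$. So assume that $H$ is not a $k$-broom. By \eqref{eq:leaves} with $j=k-2$, we have $\nu_s\le s-k+3$. Thus $\nu_k\le3$ if $s=k$, and $\nu_k\le3/t^2$ if $s>k$.

Let $s\in\{k-1,k\}$. Since $h-1\ge\rho(H)^2\ge\mu^2$, we have $h\ge k$. The set $C_k$ contains at least $k-2$ leaves, so $\nu_k\le3p(u)^2/\Omega_k^2$ by \eqref{eq:core}. By Lemma~\ref{lem:pendant}(iii), $H$ is not a $(k-1)$-broom either, so some leaf is not adjacent to $u$. Consider the inequality
$$\mu^2p(u)\le(A(H)^2p)(u)=\deg_H(u)\,p(u)+\sum_{\operatorname{dist}_H(u,v)=2}p(v).$$
Only $w_{r-2}$, $w_{r-1}$ (if they exist), and the $s-1$ vertices of $C_s\setminus\{u\}$ can contribute to the right side. The vertex $w_{r-2}$ contributes at most $\Omega_s/t^2$, a leaf not adjacent to $u$ at most $p(u)/\mu$, and each of the others at most $p(u)$. Hence
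$$(\mu^2-s+1-1/\mu)\,p(u)\le\Omega_s/t^2.$$
For $s=k$ this reads $\xi p(u)\le\Omega_k/t^2$, as required. For $s=k-1$ it reads $(\xi+1)p(u)\le\Omega_k/t$. Since $\xi+1>1-1/\mu+1/\mu^2\ge3/4$ and $t>\sqrt2$, we get $\nu_k\le3$; and if $\xi>0$, we get $\nu_k\le3/t^2$.
\end{proof}

\section{Main Results}\label{sec:main}

When $\lambda>2$, we define $t_G>1$ by $\Lambda(t_G)=\lambda$, so that \eqref{eq:main} holds for all $t\ge t_G$. Both proofs use the following two observations.

First, a convergent series in integer powers of $t$ with nonnegative coefficients is a convex function of $\log t$. The function $\delta(t)$ is such a series. So is
$$\frac1{t^{2j}-ct^j+1}=\frac{t^{-2j}}{(1-zt^{-j})(1-z^{-1}t^{-j})}\qquad(j\ge1,\ \ c=\Lambda(z),\ \ t^j>z>1).$$
If $\nu(t)$ is a maximum of finitely many such series on a closed interval, then so is $\Psi_k(t,\nu(t))$, which therefore attains its maximum at an endpoint.

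Second, suppose that $\mu\le\Lambda(\tau)$ with $\tau>1$, and let $t=\max\{t_G,\tau\}$. Then $(t-\tau)(1-\tau^{-2})\le\Lambda(t)-\Lambda(\tau)\le g$. Hence, for $\nu\ge0$,
\begin{equation}\label{eq:near}
\Psi_k(t,\nu)\le\Psi_k(\tau,\nu)\exp\Bigl(\frac{g\max\{n-2k,0\}}{\tau-1/\tau}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $G$ be a connected $n$-vertex graph with minimum spectral gap. By Lemma~\ref{lem:bench} and \eqref{eq:Q},
\begin{equation}\label{eq:min}
\frac1g\ge\frac{2n}{2n+1}Q,\qquad\text{so}\qquad \frac1g>0.95\,Q\quad\text{and}\quad\frac1g>40\cdot2.7^{\,n-11}.
\end{equation}

\begin{claim}[1]
We have $\mu>2$ and $t_G>5/3$.
\end{claim}

\noindent\textit{Proof.} If $\mu\le2$, then $\lambda<\Lambda(4/3)$, and \eqref{eq:main} and Lemma~\ref{lem:half}(i) give $1/g\le\Psi_0(4/3,0)$. If $\mu>2$ and $t_G\le5/3$, they give $1/g\le\Psi_3(5/3,3)$. By the table in the Appendix, both bounds contradict \eqref{eq:min}. \hfill$\diamond$

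\medskip
Put $b_3=5/3$, and for $j\ge4$ put
$$a_j=j-1-\frac2j,\qquad b_j=j-1-\frac2{3j}.$$
Then $b_{j-1}<a_j<\tau_j<b_j$. By Claim~1, we can fix $k\ge4$ with $b_{k-1}\le t_G\le b_k$. Note that $k-2<\lambda<k$.

\begin{claim}[2]
We have $n\ge2k-2$ and $g<\min\{1/40,\,1/k^2\}$. Moreover, $\Lambda(a_k)-g>k-1-1/k$.
\end{claim}

\noindent\textit{Proof.} By \eqref{eq:min}, $g<1/40$, which gives $g<1/k^2$ for $k\le6$. By Lemma~\ref{lem:split}, $n\ge2\mu+2>2k-3$. For $k\ge7$ it follows that $1/g>40\cdot2.7^{2k-13}>k^2$. The last assertion holds because $1/a_k>1/(k-1)>1/k+1/k^2$. \hfill$\diamond$

\begin{claim}[3]
We have $t_G>a_k$.
\end{claim}

\noindent\textit{Proof.} Suppose that $t_G\in[b_{k-1},a_k]$. On this interval define
$$\nu(t)=\max\Bigl\{k,\ 1+\frac t{\Lambda(t)-g-k+2}\Bigr\}.$$
The computations below show that the denominator is positive at $b_{k-1}$, and hence on the whole interval. By Lemma~\ref{lem:half}(ii) and \eqref{eq:main}, $1/g\le\Psi_k(t_G,\nu(t_G))$. The fraction equals $t^2/(t^2-ct+1)$ with $c=k-2+g>2$. By convexity, it is therefore enough to show that $\Psi_k(t,\nu(t))<1/g$ at both endpoints.

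For $k=4$, the bound $g<1/40$ gives $\nu(5/3)<8$ and $\nu(5/2)=4$, and the table in the Appendix applies.

Let $k\ge5$. Claim~2 gives $\nu(a_k)\le k+1-2/(k-1)$, so \eqref{eq:A3} in the Appendix settles the endpoint $a_k$. At the other endpoint, write $j=k-1$ and $t=b_j$. We have
$$t\,(\Lambda(t)-g-j+1)=1-t\Bigl(\frac2{3j}+g\Bigr)>\frac{16}{9j}.$$
Indeed, for $j=4$ the middle expression exceeds $0.45$. For $j\ge5$, Claim~2 gives $tg<1/9$, so it exceeds $\frac29+\frac2{3j}\ge\frac{16}{9j}$. It follows that $(\nu(t)-1)/t^2\le9j/16$, and by \eqref{eq:A2},
$$\Psi_k(t,\nu(t))=\Psi_j\Bigl(t,\frac{\nu(t)-1}{t^2}\Bigr)\le\Psi_j\Bigl(b_j,\frac{9j}{16}\Bigr)\le0.94\,Q<\frac1g.$$
\hfill$\diamond$

\begin{claim}[4]
Both halves are $k$-kites.
\end{claim}

\noindent\textit{Proof.} By Claims~2 and~3, $\mu>k-1-1/k$. For every $t\ge t_G$ we have
$$\frac{1+1/t}{\mu-k+3}\le\frac34,$$
since the left side is at most $1.4/1.875$ for $k=4$ and at most $1.28/1.8$ for $k\ge5$. By Lemma~\ref{lem:half}(iii), a half that is not a $k$-kite satisfies $\nu_k\le9k/16$ for all such $t$. If neither half is a $k$-kite, we take $t=b_k$. Then \eqref{eq:main} and \eqref{eq:A2} give $1/g\le0.94\,Q$, contrary to \eqref{eq:min}.

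Suppose that exactly one half is a $k$-kite. Then $\lambda\ge k-1$, and $\mu\le\Lambda(\tau_k)$ by Lemma~\ref{lem:pendant}(i). Take $t=\max\{t_G,\tau_k\}$. Since $t_G<k$, $\tau_k<k-1-1/k$, and $g<1/k^2$,
$$t\le\lambda-\frac1k\le(k-1)(\lambda-k+1)+(k-1)(1-g)=(k-1)(\mu-k+2).$$
So the kite satisfies $\nu_k\le k$ by Lemma~\ref{lem:half}(ii), and the average of $\nu_k$ over the two halves is at most $25k/32$. By \eqref{eq:min}, $(n-8)g<3/40$. As $\tau_k-1/\tau_k>2.36$, the exponential factor in \eqref{eq:near} is less than $1.033$. Now \eqref{eq:A1} gives
$$\frac1g\le1.033\,\Psi_k\Bigl(\tau_k,\frac{25k}{32}\Bigr)\le1.033\cdot0.902\,Q<0.95\,Q,$$
again contrary to \eqref{eq:min}. \hfill$\diamond$

\begin{claim}[5]
Exactly one edge joins $H_1$ and $H_2$.
\end{claim}

\noindent\textit{Proof.} Suppose first that a half is complete, say $H_1=K_k$. Then $\mu\le k-1$. Restricting the quadratic form of $A$ to vectors that are supported on $V(H_1)\cup\{o_2\}$ and constant on $V(H_1)$, we find that $\lambda(\lambda-k+1)\ge1/k$. Hence $g\ge\lambda-k+1>1/k^2$, contrary to Claim~2.

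Thus each half has a pendant path of positive length, and its root is its only vertex of degree $1$. The edge $o_1o_2$ was an arbitrary edge between $H_1$ and $H_2$, and $k$ does not depend on this choice. By Claim~4, every edge between the halves therefore joins these two vertices of degree $1$. \hfill$\diamond$

\medskip
Claims~4 and~5 show that $G\cong DK_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $G$ have minimum spectral gap among $n$-vertex trees. By Lemma~\ref{lem:bench} and \eqref{eq:Q},
\begin{equation}\label{eq:mintree}
\frac1g>0.95\,Q'\qquad\text{and}\qquad\frac1g>700\cdot2^{\,n-21}.
\end{equation}

\begin{claim}[6]
We have $\mu>\Lambda(\sqrt2)$.
\end{claim}

\noindent\textit{Proof.} If $\mu\le2$, then $1/g\le\Psi_0(4/3,0)$, as in Claim~1. If $2<\mu\le\Lambda(\sqrt2)$, then $\lambda<\Lambda(10/7)$. By Lemma~\ref{lem:treehalf}(i), each half then has at least two leaves and satisfies $\nu_3\le3/2$, so $1/g\le\Psi_3(10/7,3/2)$. By the table in the Appendix, both bounds contradict \eqref{eq:mintree}. \hfill$\diamond$

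\medskip
Fix $k\ge5$ with $\Lambda(\sqrt{k-3})<\mu\le\Lambda(\sqrt{k-2})$. Put $c_5=5/2$, and $c_k=\sqrt{(k-2)(k-3)}$ for $k\ge6$. The table (for $k=5$) and \eqref{eq:A5} (for $k\ge6$) give
\begin{equation}\label{eq:left}
\Psi_k(\sqrt{c_k},3)<1/g.
\end{equation}

\begin{claim}[7]
Both halves are $k$-brooms.
\end{claim}

\noindent\textit{Proof.} By Lemma~\ref{lem:treehalf}(ii), both halves satisfy $\nu_k\le3$ for all $t\ge t_G$. So \eqref{eq:main} and \eqref{eq:left} force $t_G>\sqrt{c_k}$.

Since $\lambda<\sqrt n$, \eqref{eq:mintree} gives $2\lambda g<0.02$. For $k=5$ we have $c_k-(k-3)=0.5$ and $1/\mu<0.46$. For $k\ge6$ we have $c_k-(k-3)>0.46$ and $1/\mu<0.42$. In both cases $c_k>k-3+1/\mu+2\lambda g$. As $\mu^2\ge t_G^2+2+t_G^{-2}-2\lambda g$, the number $\xi$ of Lemma~\ref{lem:treehalf} satisfies
$$t_G^2\,\xi\ge t_G^4-c_kt_G^2+1>0.$$

Let $t_1=\max\{t_G,\sqrt{k-2}\}$, and on $[\sqrt{c_k},t_1]$ define
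$$\eta(t)=3\max\{t^{-2},\,(t^4-c_kt^2+1)^{-2}\},\qquad \nu(t)=\max\{\eta(t),\,1+\eta(t)/2\}.$$
Suppose that at most one half is a $k$-broom. Then Lemma~\ref{lem:treehalf}(ii) and \eqref{eq:main} give $1/g\le\Psi_k(t_G,\nu(t_G))$. By convexity, we reach a contradiction if $\Psi_k(t,\nu(t))<1/g$ at both endpoints.

At the left endpoint $\nu=3$, and \eqref{eq:left} applies. At the right endpoint $t_1^2-c_k\ge1/2$, so $t_1^4-c_kt_1^2+1\ge1+t_1^2/2\ge t_1$. Hence $\eta(t_1)=3/t_1^2\le1$ and $\nu(t_1)\le3/2$. Since $(n-10)g<11/700$, the exponential factor in \eqref{eq:near} with $\tau=\sqrt{k-2}$ is less than $1.014$. By \eqref{eq:A4},
$$\Psi_k(t_1,\nu(t_1))\le1.014\cdot\tfrac89\,Q'<0.95\,Q'<\frac1g.$$
\hfill$\diamond$

\medskip
Since $G$ is a tree, $o_1o_2$ is the only edge between the halves. Hence $G\cong DC_{n,k}$.
\end{proof}

\section{Concluding Remarks}

The proofs reach the orders covered by the computations in \cite{Stanic,JKS} because Lemma~\ref{lem:product} has no error term and loses little on the extremal graphs. It needs no prior information about cut edges, about the diameter, or about the distribution of the second eigenvector between the halves.

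We have not shown that the minimizer is unique. Theorems~\ref{thm:graphs} and~\ref{thm:trees} reduce this to deciding whether two values of $k$ can give exactly the same minimum gap.

Lemma~\ref{lem:product} holds for every connected graph, and the halves are induced subgraphs. For another hereditary class, the main task is therefore to find an estimate for a single half that replaces Lemma~\ref{lem:half} or Lemma~\ref{lem:treehalf}. The bipartite graphs lie between the two classes treated here.

\begin{que}
Which connected bipartite graphs on $n$ vertices have the smallest spectral gap?
\end{que}

\section*{Appendix: the numerical verification}

\noindent\textit{Small values of $t$.} The following table gives upper bounds for $\Psi_k(t,\nu)$, obtained by direct substitution.

\begin{center}
\begin{tabular}{cccccc}
\toprule
$k$ & $t$ & $\delta(t)$ & $\nu$ & $n=11$ & $n=21$\\
\midrule
$0$ & $4/3$ & $9/7$ & $0$ & $35$ & $618$\\
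$3$ & $5/3$ & $9/16$ & $3$ & $36$ & \\
$4$ & $5/3$ & $9/16$ & $8$ & $31$ & \\
$4$ & $5/2$ & $4/21$ & $4$ & $39$ & \\
$3$ & $10/7$ & $49/51$ & $3/2$ & & $509$\\
$5$ & $\sqrt{5/2}$ & $2/3$ & $3$ & & $472$\\
\bottomrule
\end{tabular}
\end{center}

\noindent Increasing $n$ by one multiplies $\Psi_k(t,\nu)$ by $t$. So the quantities in the column $n=11$ stay below $40\cdot2.7^{n-11}$ for all $n\ge11$, and those in the column $n=21$ stay below $700\cdot2^{n-21}$ for all $n\ge21$.

\medskip\noindent\textit{Claims 3 and 4.} We prove that, for $n\ge11$,
\begin{align}
\Psi_k(\tau_k,25k/32)&\le0.902\,Q&&(k\ge4),\tag{A1}\label{eq:A1}\\
\Psi_k(b_k,9k/16)&\le0.94\,Q&&(k\ge4),\tag{A2}\label{eq:A2}\\
\Psi_k\bigl(a_k,k+1-\tfrac2{k-1}\bigr)&<\tfrac{2n}{2n+1}\,Q&&(k\ge5,\ n\ge2k-2).\tag{A3}\label{eq:A3}
\end{align}
We have $\tau_4=2.7320\ldots$, $\tau_5=3.7912\ldots$, and $\tau_6=4.8284\ldots$. The identity $\tau_k+1=k-1/(\tau_k+1)$ shows that $\tau_{k+1}>\tau_k+1$. It also shows that $(\tau_k+1)/k$ exceeds $0.93$, $0.95$, and $0.97$ for $k\ge4$, $k\ge5$, and $k\ge6$, respectively. Since $(1+\delta(\tau_k))^2>1+2/\tau_k^2$,
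$$L_k>\frac{(\tau_k^2+2)(\tau_k+2)}{\tau_k^2+\tau_k+1}>\tau_k+1.$$
Put $\beta_4=4.2$, and $\beta_k=\tau_k+1$ for $k\ge5$. Then $\beta_k$ is increasing and $L_k>\beta_k$. If $t=\tau_k^{1-\theta}\tau_j^{\theta}$ with $j\ge4$ and $0\le\theta\le1$, then
\begin{equation}\label{eq:interp}
Q\ge Q_k^{1-\theta}Q_j^{\theta}\ge\tfrac12\,t^{\,n-2k}\,\beta_k\Bigl(\frac{\beta_j}{\beta_k}\,\tau_j^{2(k-j)}\Bigr)^{\theta}.
\end{equation}

We have $\delta(\tau_4)<0.1548$, and $\delta(\tau_k)<0.075\le0.015k$ for $k\ge5$. Hence, for $k\ge4$ and $t\ge\tau_k$,
$$(1+\delta)\Bigl(\frac{25k}{32}+\delta\Bigr)\le0.902\,\beta_k,\qquad(1+\delta)\Bigl(\frac{9k}{16}+\delta\Bigr)\le0.662\,\beta_k.$$
The first inequality gives \eqref{eq:A1}.

For \eqref{eq:A2}, use \eqref{eq:interp} with $t=b_k$ and $j=k+1$. Here $b_k-\tau_k=\frac1{\tau_k+1}-\frac2{3k}<\frac{0.41}k$, and $\log(\tau_{k+1}/\tau_k)>\log(1+1/\tau_k)>1/(\tau_k+\frac12)$. Thus
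$$\theta<\frac{0.41}k\Bigl(1+\frac1{2\tau_k}\Bigr)<\frac1{2k},\qquad\tau_{k+1}^{2\theta}<k^{1/k}\le\sqrt2.$$
Since $0.662\sqrt2<0.94$, we obtain \eqref{eq:A2}.

For \eqref{eq:A3}, use \eqref{eq:interp} with $t=a_k$ and $j=k-1$. Put
$$W=(1+\delta)\Bigl(k+1-\frac2{k-1}+\delta\Bigr),\qquad Z=\frac{\beta_{k-1}}{\beta_k}\,\tau_{k-1}^2.$$
We must show that $(1+\frac1{2n})W<\beta_kZ^\theta$. For $k=5$ we have $W<6.06$, $\theta>0.157$, and $Z>6.5$, so the left side is less than $6.34$ and the right side exceeds $6.4$.

Let $k\ge6$. Then $a_k^2-1>k^2-2k-4$, so $(k+2)\delta\le2/(k-1)$ and $W\le k+1$. As $n\ge2k-2$, the left side is at most $k+1.35$. For the right side, we have $\tau_k-a_k>0.96/k$ and
$$\tau_k-\tau_{k-1}=\Bigl(1-\frac1{\beta_{k-1}\beta_k}\Bigr)^{-1}<1.04,\qquad\frac{\beta_{k-1}}{\beta_k}>\frac{\tau_{k-1}}{\tau_k}>0.78.$$
Hence $Z>11$ and
$$\theta=\frac{\log(\tau_k/a_k)}{\log(\tau_k/\tau_{k-1})}\ge\frac{(\tau_k-a_k)/\tau_k}{(\tau_k-\tau_{k-1})/\tau_{k-1}}>\frac{0.72}k.$$
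Therefore $\beta_kZ^\theta>(k-0.18)(1+1.7/k)>k+1.4$, which proves \eqref{eq:A3}.

\medskip\noindent\textit{Claim 7.} We prove that
\begin{align}
\Psi_k(\sqrt{k-2},3/2)&\le\tfrac89\,Q'&&(k\ge5),\tag{A4}\label{eq:A4}\\
\Psi_k(\sqrt{c_k},3)&\le0.9\,Q'&&(k\ge6).\tag{A5}\label{eq:A5}
\end{align}
At $t=\sqrt{k-2}$ we have $\delta\le1/2$ and $L'_k=(1+\delta)\bigl(1+\frac{k-2}{k-1}+\delta\bigr)$. So the left side of \eqref{eq:A4}, divided by $Q'_k$, is at most $(\frac32+\delta)/(\frac74+\delta)\le\frac89$.

At $t=\sqrt{c_k}$ we have
$$Q'\ge\sqrt{Q'_kQ'_{k-1}}=\tfrac12\,t^{\,n-2k}\sqrt{(k-3)L'_kL'_{k-1}}.$$
For $k=6$, the last square root is $\sqrt{28.8}>5.36$, while $(1+\delta)(3+\delta)<4.79$. For $k\ge7$, the inequality $L'_j\ge2(j-1)/(j-2)$ shows that the square root is at least $2\sqrt{k-1}>4.89$, while $(1+\delta)(3+\delta)<4.24$. In both cases the ratio is less than $0.9$, which proves \eqref{eq:A5}.

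\begin{thebibliography}{99}

\bibitem{AG} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures, arXiv:2609.26699, 2026.

\bibitem{BH} A. E. Brouwer and W. H. Haemers, \emph{Spectra of Graphs}, Springer, New York, 2012.

\bibitem{CCZ} D. Cai, Z. Chen, and X.-D. Zhang, A finite threshold for the double-comet conjecture, arXiv:2610.02913, 2026.

\bibitem{CG} S. M. Cioab\u{a} and D. A. Gregory, Principal eigenvectors of irregular graphs, \emph{Electron. J. Linear Algebra} 16 (2007), 366--379.

\bibitem{Fiedler} M. Fiedler, A property of eigenvectors of nonnegative symmetric matrices and its application to graph theory, \emph{Czechoslovak Math. J.} 25 (1975), 619--633.

\bibitem{Guiduli} B. Guiduli, The structure of trivalent graphs with minimal eigenvalue gap, \emph{J. Algebraic Combin.} 6 (1997), 321--329.

\bibitem{JKS} I. Jovovi\'c, T. Koledin, and Z. Stani\'c, Trees with small spectral gap, \emph{Ars Math. Contemp.} 14 (2018), 197--207.

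\bibitem{KMPZ} H. Kumar, B. Mohar, S. Pragada, and H. Zhan, On the second largest adjacency eigenvalue of trees with given diameter, arXiv:2409.01431, 2024.

\bibitem{LTW} L. Liu, M. Tait, and Y. Wang, Connected graphs with minimum adjacency spectral gap, arXiv:2609.37774, 2026.

\bibitem{O} S. O, The minimum spectral radius of maximal outerplanar graphs, arXiv preprint, September 2026.

\bibitem{Stanic} Z. Stani\'c, Graphs with small spectral gap, \emph{Electron. J. Linear Algebra} 26 (2013), 417--432.

\bibitem{TT} M. Tait and J. Tobin, Characterizing graphs of maximum principal ratio, \emph{Electron. J. Linear Algebra} 34 (2018), 61--70.

\bibitem{WXH} B. Wu, E. Xiao, and Y. Hong, The spectral radius of trees on $k$ pendant vertices, \emph{Linear Algebra Appl.} 395 (2005), 343--349.

\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818, 2026.

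\end{thebibliography}

\end{document}
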